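\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\St}{\mathfrak S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Rea}{\operatorname{Re}}

\title{A short proof that quarter-plane excursions are not D-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bostan, Raschel and Salvy proved that the excursion series is not D-finite for any of the 51 nonsingular small-step models in the quarter plane with infinite group. Their argument combines the local limit theorem for random walks in cones, the arithmetic theory of G-functions, and Gr\"obner basis computations. We give a proof that needs none of the three. A maximum principle determines the critical exponent, a Mellin transform shows that D-finiteness would make it algebraic, and a calculation by hand, together with the Gelfond--Schneider theorem, shows that it is transcendental.
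\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
Fix a step set $\St\subseteq\{0,\pm1\}^2\setminus\{(0,0)\}$, and let $f_\St(i,j,n)$ count the walks of length $n$ from $(0,0)$ to $(i,j)$ that take their steps in $\St$ and never leave $\N^2$. These numbers are collected in the series
\[
F_\St(x,y,t)=\sum_{i,j,n\ge0}f_\St(i,j,n)\,x^iy^jt^n .
\]
Walks that come back to the origin are called \emph{excursions}. We write $e_n=f_\St(0,0,n)$, so that $F_\St(0,0,t)=\sum_n e_nt^n$.

\subsection{Questions}
A series in $t$ is \emph{D-finite} if it solves a nonzero linear differential equation with coefficients in $\Q[t]$. A series in several variables is D-finite if it solves an equation with polynomial coefficients in each variable. For which $\St$ do the series above have this property? The answer is governed by the polynomial
\[
\chi(x,y)=\sum_{(i,j)\in\St}x^iy^j
\]
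and by the \emph{group of the walk}, which is generated by two birational involutions preserving $\chi$, one fixing $x$ and the other fixing $y$. Our concern is how much theory is needed to prove the negative half of that answer.

\subsection{Main result}
Bousquet-M\'elou and Mishna~\cite{BoMi10} reduced the problem to 79 models. Five of them are \emph{singular}: they contain none of the steps $(-1,0)$, $(-1,-1)$, $(0,-1)$. Of the other 74, exactly 51 have an infinite group. Up to the symmetries of the square, these 51 models form 14 classes \cite[\S3]{BoMi10}, which are listed in Table~\ref{tab:one}. We give a new proof of the main theorem of~\cite{BRS14}.

\begin{thm}[Bostan, Raschel and Salvy]\label{thm:main}
For each of the 51 nonsingular step sets with infinite group, $F_\St(0,0,t)$ is not D-finite. In other words, $(e_n)$ obeys no nontrivial linear recurrence with polynomial coefficients. Consequently $F_\St(x,y,t)$ is not D-finite either.
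\end{thm}

The last two assertions follow from the first, because D-finite series are those whose coefficients obey such a recurrence~\cite{Stanley80}, and because D-finiteness survives the substitution $x=y=0$~\cite{Lipshitz89}.

\subsection{Previous results}

\subsubsection{Structural properties}
The 23 models with finite group are D-finite \cite{BoMi10,BoKa10}. For the 51 models considered here, Kurkova and Raschel~\cite{KuRa12} showed that the trivariate series is not D-finite. Dreyfus, Elvey Price and Raschel~\cite{DER24} proved this in each variable separately, also for weighted steps. These results do not pass to the specialization $x=y=0$.

The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{BRS14}; it was adapted to large steps in~\cite{BBM21}. It starts from an estimate $e_n\sim\mathrm{const}\cdot\rho^nn^\alpha$, along even $n$ for periodic models. The theorems of Chudnovsky, Andr\'e and Katz on G-functions (see~\cite{DGS94}) force $\alpha$ to be rational if the series is D-finite, and computer algebra shows that it is not. The idea of using the exponent as the obstruction is taken from~\cite{BRS14}. For such arguments in general, see~\cite{FGS05}.

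\subsubsection{Asymptotics}
The estimate for $e_n$ comes from the local limit theorem of Denisov and Wachtel \cite{DeWa15,DeWa21}, which rests on a discrete harmonic function and on approximation by Brownian motion. We borrow only their normalization of the walk \cite[\S1.5]{DeWa15}. Earlier bounds for walks in cones are due to Varopoulos~\cite{Var99}. Test functions built from $r^a\cos a\varphi$ were used for exit times from wedges by Burkholder~\cite{Bur77} and, for random walks, by MacPhee, Menshikov and Wade~\cite{MMW08}, who also truncate them as we do. We use such functions, together with their companions $r^{-a}\cos a\varphi$, to estimate returns to the origin.

\subsubsection{Fixed points}
To prove that the group is infinite in the 14 classes, Bousquet-M\'elou and Mishna, following a suggestion of Bell, showed that certain Jacobian eigenvalues at its fixed points are not roots of unity. Section~\ref{sec:irr} is a close relative of that computation. It uses the same classes and the same fixed point equations, but concludes by an argument that can be checked by hand.

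\section{Number Theory, Probability and Fourteen Cases}

\subsection{Contributions}
Each model determines a growth constant $\rho$ and an angle $\theta\in(0,\pi)$. The proof has three independent parts.
\begin{itemize}
\item[--] If a nonnegative D-finite sequence has tails of size $n^{-\beta+o(1)}$, then $\beta$ is algebraic (Theorem~\ref{thm:arith}). This replaces the theory of G-functions, and uses no local theory of differential equations.
\item[--] The tails of $(e_n\rho^{-n})$ have size $n^{-\pi/\theta+o(1)}$ (Theorem~\ref{thm:proba}). This replaces the local limit theorem. Since only rough bounds on tails are needed, Taylor's formula and a maximum principle suffice, and periodic models need no separate treatment.
\item[--] The number $\pi/\theta$ is transcendental (Proposition~\ref{prop:irr}). No computer is used.
\end{itemize}
We do not recover the precise equivalent of $e_n$, which Theorem~\ref{thm:main} does not require.

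Apart from basic facts on number fields, the proofs use three textbook results. Only the first is deep.

\smallskip\noindent
\emph{Gelfond--Schneider theorem} \cite[Ch.~10]{Niven56}. If $\gamma\ne0,1$ is algebraic and $\nu$ is algebraic and irrational, then every value of $\gamma^\nu$ is transcendental.

\smallskip\noindent
\emph{Landau's lemma} \cite[Ch.~II, \S5]{Widder41}. Let $H\ge0$ be continuous on $(0,1]$. Suppose that $\int_0^1H(u)u^{s-1}du$ converges for real $s>\sigma$ and diverges for real $s<\sigma$. Then the holomorphic function it defines on $\Rea s>\sigma$ has no holomorphic extension to a neighborhood of $\sigma$.

\smallskip\noindent
\emph{Hoeffding's inequality} \cite{Hoeffding63}. A sum of $n$ independent centered variables with values in $[-\ell,\ell]$ exceeds $r$ in absolute value with probability at most $2\exp(-r^2/(2n\ell^2))$.

\subsection{Number theory}

\begin{thm}\label{thm:arith}
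Let $p_n\ge0$ satisfy $\sum_{m\ge n}p_m=n^{-\beta+o(1)}$ for some $\beta>0$. If $U(t)=\sum p_nt^n$ solves a nonzero linear differential equation with coefficients in $\Qb[t]$, then $\beta$ is algebraic.
\end{thm}

\begin{proof}
For $\gamma>0$, the series $\sum_m m^\gamma p_m$ converges if and only if $\sum_{n\ge1}n^{\gamma-1}\sum_{m\ge n}p_m$ does. It therefore converges for $\gamma<\beta$ and diverges for $\gamma>\beta$.

Fix an integer $k>\beta$ and put $H(u)=U^{(k)}(1-u)$, which is nonnegative on $(0,1]$. For real $s>0$, termwise integration gives
\[
M(s):=\int_0^1H(u)u^{s-1}\,du=\Gamma(s)\sum_{n\ge k}p_n\,\frac{n!}{\Gamma(n+1+s-k)} .
\]
The last quotient is asymptotic to $n^{k-s}$. So the integral converges for $s>\sigma$ and diverges for $s<\sigma$, where $\sigma=k-\beta$.

The function $H$ solves a nonzero linear equation with coefficients in $\Qb[u]$. After multiplication by a suitable integer power of $u$, this equation reads
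\[
\sum_{j=0}^Ju^j\,Q_j\Bigl(u\frac{d}{du}\Bigr)H=0,\qquad Q_j\in\Qb[X],\quad Q_0\ne0 .
\]
Multiply by $u^{s-1}$ and integrate by parts on $(0,1]$. Since $(p_n)$ is bounded, each derivative of $H$ grows at most like a power of $1/u$, so the boundary terms at $0$ vanish for large $\Rea s$. Those at $1$ are polynomial in $s$. Thus
\[
Q_0(-s)M(s)=\text{polynomial}-\sum_{j=1}^JQ_j(-s-j)\,M(s+j),
\]
first for large $\Rea s$ and then, by analyticity, for $\Rea s>\sigma$. The right side is holomorphic for $\Rea s>\sigma-1$. By Landau's lemma we must have $Q_0(-\sigma)=0$. Hence $\sigma$ is algebraic, and so is $\beta$.
\end{proof}

\subsection{Probability theory}
Call $\St$ \emph{admissible} if it generates the group $\Z^2$ and lies in no closed half-plane bounded by a line through the origin. This property is invariant under the symmetries of the square. Each set in Table~\ref{tab:one} has it: it contains $(0,1)$ and a step $(1,j)$, and the angles between its consecutive steps are less than $\pi$. So the 51 models are admissible.

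For admissible $\St$, the function $\chi(e^s,e^t)$ is strictly convex and tends to infinity. Hence $\chi$ has exactly one critical point $(x_0,y_0)$ with positive coordinates. Put $\rho=\chi(x_0,y_0)$, and let $w_{i,j}=x_0^iy_0^j$ for $(i,j)\in\St$ and $w_{i,j}=0$ otherwise. The critical point equations say that
\begin{equation}\label{eq:balance}
A:=\sum_jw_{1,j}=\sum_jw_{-1,j},\qquad B:=\sum_iw_{i,1}=\sum_iw_{i,-1}.
\end{equation}
A random step equal to $(i,j)$ with probability $w_{i,j}/\rho$ is therefore centered. Its coordinates have variances $2A/\rho$ and $2B/\rho$, and correlation
\begin{equation}\label{eq:c}
c=\frac{D}{2\sqrt{AB}}\in(-1,1),\qquad\text{where } D=w_{1,1}+w_{-1,-1}-w_{1,-1}-w_{-1,1}.
\end{equation}
Set $\theta=\arccos(-c)$ and $\beta=\pi/\theta>1$.

\begin{thm}\label{thm:proba}
If $\St$ is admissible, then $T_n:=\sum_{m\ge n}e_m\rho^{-m}$ satisfies $T_n=n^{-\beta+o(1)}$.
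\end{thm}

We first check that the origin communicates with the interior of the quadrant.

\begin{lem}\label{lem:connect}
If $\St$ is admissible, there is an $L$ such that every lattice point of $[L,\infty)^2$ is joined to the origin, in both directions, by walks in $\N^2$.
\end{lem}

\begin{proof}
The opposite of a step is a nonnegative rational combination of steps. So a positive multiple of it is a sum of steps, and hence so is the opposite itself. Each of the four unit vectors is therefore a sum of at most $L$ steps, for some $L$. It follows that any lattice point of $[L,\infty)^2$ leads to any other within $\N^2$.

Some step has $i+j>0$, so up to exchanging coordinates $\St$ contains $(1,1)$ or $(0,1)$. In the second case, two steps $(0,1)$ followed by a step $(1,j)$ stay in $\N^2$. In both cases the origin leads to a point with positive coordinates, and by repetition to $[L,\infty)^2$. For the way back, apply this to $-\St$.
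\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proba}]
\emph{Normalization.} Apply a linear map that makes the covariance matrix of the random step the identity. It sends the quadrant to a wedge of opening $\arccos(-c)=\theta$, which we take to be
\[
K=\{re^{i\varphi}: r\ge0,\ |\varphi|\le\theta/2\}\subset\mathbb C .
\]
Let $V\subset K$ be the image of $\N^2$, and $\xi$ the image of the random step. For a function $u$ on $V$, put
\[
Pu(z)=\EE\bigl[u(z+\xi);\ z+\xi\in V\bigr].
\]
Let $\delta$ be the indicator function of the origin, and $g=\sum_{m\ge0}P^m\delta$ the Green function. Each excursion of length $m$ has probability $\rho^{-m}$. Hence
\[
T_n=P^ng(0),\qquad\text{and clearly}\quad P^ng\le g .
\]

\smallskip\noindent
\emph{Test functions.} For $a\in(1,2\beta)$ with $a\neq\beta$, define on the right half-plane
\[
f_\pm(re^{i\varphi})=r^{\pm a}(\cos a\varphi+\eta),\qquad \eta=-\tfrac12\cos(a\theta/2).
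\]
Note that $\eta$ has the sign of $a-\beta$. The Laplacian of $f_\pm$ is $a^2\eta\,r^{\pm a-2}$, and its third derivatives are $O(r^{\pm a-3})$. The step $\xi$ is bounded and centered, with identity covariance. By Taylor's formula, there is an $R\ge1$ such that
\begin{equation}\label{eq:taylor}
\frac{\EE f_\pm(z+\xi)-f_\pm(z)}{\eta\,|z|^{\pm a-2}}=\frac{a^2}2+O\Bigl(\frac1{|z|}\Bigr)\ge\frac14
\qquad(z\in K,\ |z|\ge R).
\end{equation}

\smallskip\noindent
\emph{Upper bound.} Let $1<a<\beta$. Then $\eta<0$ and $0<\cos a\varphi+\eta\le1$ for $|\varphi|\le\theta/2$. Choose a real $b\ge R$ such that $b+\xi$ always lies in the interior of $K$. For $z\in V$ put $u_\pm(z)=f_\pm(z+b)$ and $r=|z+b|\ge R$. Since $f_\pm(z+b+\xi)>0$, inequality \eqref{eq:taylor} gives
\begin{equation}\label{eq:super}
Pu_\pm\le(1-\kappa/r^2)\,u_\pm\quad\text{on }V,\qquad\text{with }\kappa=|\eta|/4 .
\end{equation}
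In particular $\delta\le C(u_--Pu_-)$ for some constant $C$. Applying $P^m$ and summing over $m$ gives $g\le Cu_-$, so $g$ is finite.

Put $\lambda=a/\kappa>1$. We show by induction on $n\ge1$ that
\begin{equation}\label{eq:upper}
P^ng\le C(\lambda/n)^a\,u_+\quad\text{on }V .
\end{equation}
At a point where $\lambda r^2\ge n$, which is every point when $n=1$, we have
\[
P^ng\le g\le Cu_-=Cr^{-2a}u_+\le C(\lambda/n)^au_+ .
\]
At any other point $\kappa/r^2>a/n$. The induction hypothesis, \eqref{eq:super} and Bernoulli's inequality $1-a/n\le(1-1/n)^a$ then give
\[
P^ng\le C\Bigl(\frac\lambda{n-1}\Bigr)^aPu_+\le C\Bigl(\frac\lambda{n-1}\Bigr)^a\Bigl(1-\frac an\Bigr)u_+\le C\Bigl(\frac\lambda n\Bigr)^au_+ .
\]
This proves \eqref{eq:upper}. At the origin it says that $T_n=O(n^{-a})$.

\smallskip\noindent
\emph{Lower bound.} Let $\beta<a<2\beta$. Now $\eta>0$, and $\cos a\varphi+\eta$ is negative at $\varphi=\pm\theta/2$. The part of $K\setminus\{0\}$ where $f_\pm>0$ is thus a strictly narrower open wedge $K'$. Enlarge $R$ so that $z+\xi\in K\setminus\{0\}$ whenever $z\in K'$ and $|z|\ge R$. By Lemma~\ref{lem:connect}, we may choose $b>0$ so large that all points of $V\cap(b+K)$ are joined to the origin in both directions. Put
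\[
v_\pm(z)=f_\pm(z-b)\ \text{ for } z\in b+K',\qquad v_\pm(z)=0\ \text{ otherwise},
\]
and let $\Sigma$ be the finite set of those $z\in V\cap(b+K')$ with $|z-b|<R$. Then
\begin{equation}\label{eq:sub}
Pv_\pm\ge v_\pm\quad\text{on }V\setminus\Sigma .
\end{equation}
This is trivial where $v_\pm$ vanishes. At the other points $z+\xi\in V$ and $v_\pm(z+\xi)\ge f_\pm(z-b+\xi)$, so \eqref{eq:taylor} applies. We draw one consequence for each sign.

(i) \emph{For some constant $C$, we have $v_-\le Cg$ on $V$.} Since $g>0$ on $\Sigma$, we can choose $C>0$ so that $d=v_--Cg$ is nonpositive on $\Sigma$. Off $\Sigma$ we have $Pd\ge d$. Suppose that $d$ takes a positive value. As $v_-$ tends to $0$ at infinity, $d$ attains its maximum on a finite nonempty set disjoint from $\Sigma$. The inequality $Pd\ge d$ forces this set to be stable under adding any step, which is absurd.

(ii) \emph{For large $n$, $P^nv_+(0)$ is bounded below by a positive constant.} Choose $m\ge0$ with $v_+\le m$ on $\Sigma$, and put $h=\max(v_+-m,0)$. A point where $h>0$ lies outside $\Sigma$, so there $Ph\ge Pv_+-m\ge h$. Hence $Ph\ge h$ everywhere, and $P^nh(0)$ is nondecreasing in $n$. Since $v_+$ is unbounded on $V$, the function $h$ is positive at some point of $V\cap(b+K')$. That point can be reached from the origin, so $P^nh(0)>0$ for some $n$. It remains to note that $v_+\ge h$.

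Now let $Z_n$ be the sum of $n$ independent copies of $\xi$, and let $r_n=\sqrt n\log n$. On the disk $|z-b|\le r_n$ we have $v_-\ge r_n^{-2a}v_+$. By (i),
\[
C\,T_n\ge P^nv_-(0)\ge r_n^{-2a}\Bigl(P^nv_+(0)-\EE\bigl[v_+(Z_n);\ |Z_n-b|>r_n\bigr]\Bigr).
\]
The last expectation tends to $0$. Indeed $v_+(Z_n)=O(n^a)$, while Hoeffding's inequality, applied to each coordinate, shows that the probability of the event decays faster than every power of $n$. By (ii), $T_n$ is therefore at least a positive constant times $n^{-a}(\log n)^{-2a}$ for large $n$.

Letting $a$ tend to $\beta$ in both bounds proves the theorem.
\end{proof}

\subsection{Irrationality by hand}\label{sec:irr}

\begin{prop}\label{prop:irr}
For each of the 51 models, $\rho$ is algebraic and $\beta=\pi/\theta$ is transcendental.
\end{prop}

\begin{proof}
A symmetry of the square preserves $\rho$ and changes $c$ at most by a sign, that is, $\theta$ into $\pi-\theta$. So it suffices to treat the 14 representatives in Table~\ref{tab:one}. We write $(x,y)$ for $(x_0,y_0)$.

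Table~\ref{tab:one} displays the equations \eqref{eq:balance} and the resulting expression of $y$ in terms of $x$. Substituting it back shows that $x$ is a root of the monic polynomial $\mu$ of Table~\ref{tab:two}; we let $d$ be its degree. Table~\ref{tab:two} also gives a number $\omega\in\{2c,4c^2\}$, read from \eqref{eq:c}, as a rational function of $x$. The longest of these substitutions is carried out in Section~\ref{sec:example}.

In particular, $\rho$ and $e^{i\theta}=-c+i\sqrt{1-c^2}$ are algebraic. Since $e^{i\theta}$ is a value of $(-1)^{\theta/\pi}$, the Gelfond--Schneider theorem shows that $\theta/\pi$ is rational or transcendental.

Suppose it is rational. Then $2c=-e^{i\theta}-e^{-i\theta}$ is an algebraic integer, and the field $\Q(c)$ is totally real. In class 14 this is impossible, as $2c=1/2$. In the other classes, the next three steps show that $x$ has a nonreal conjugate and yet lies in $\Q(c)$, which is the desired contradiction.

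\smallskip\noindent
\emph{Step 1: $\mu$ is irreducible.} The cubics have no integer root. In classes 3, 4, 8, 10 and 12, $\mu$ reduces modulo $2$ to one of the irreducible polynomials
\[
X^4+X^3+1,\qquad X^4+X+1,\qquad X^5+X^3+1,\qquad X^6+X^3+1 .
\]
For the three remaining classes we use a classical remark. If $\mu$ has no root in the disk $|z-n|\le1$, where $n\in\Z$, then each of its nonconstant monic factors has modulus greater than $1$ at $n$. So $\mu$ is irreducible if $\mu(n)$ is prime.
\begin{itemize}
\item[--] In class 9, the roots satisfy $|z|<3$, and $\mu(4)=863$ is prime.
\item[--] In class 11, the roots satisfy $|z|<2$, and $\mu(3)=257$ is prime.
\item[--] In class 13, $\mu(3)=3851$ is prime. On the disk $|z-3|\le1$ we have $|z|\ge2$ and $|\arg z|<\pi/8$. Hence $\Rea z^{-k}>0$ for $k\le4$, and $\Rea(\mu(z)/z^7)\ge1-\frac4{32}-\frac8{64}-\frac4{128}>0$.
\end{itemize}

\smallskip\noindent
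\emph{Step 2: $\mu$ has a nonreal root.} Write $\mu=X^d+a_1X^{d-1}+a_2X^{d-2}+\cdots$. If all roots were real, the inequality of arithmetic and geometric means, applied to their squares, would give
\[
a_1^2-2a_2\ge d\,|\mu(0)|^{2/d}\ge d .
\]
But $a_1^2-2a_2<d$ in all classes except 7 and 12. In these two we have $4<3\cdot2^{2/3}$ and $8<6\cdot3^{1/3}$, respectively.

\smallskip\noindent
\emph{Step 3: $\Q(\omega)=\Q(x)$.} When $d$ is prime, it suffices that $\omega\notin\Q$. This holds because Table~\ref{tab:two} expresses $\omega$ as a quotient of two nonproportional polynomials in $x$ of degree less than $d$. In classes 3 and 8, $\omega$ is a M\"obius transform of $x$.

In classes 4 and 12, $\mu$ is irreducible modulo $2$. So $2$ is inert in $\Q(x)$, and the residue field $\F_{2^d}$ is generated by the residue $\zeta$ of $x$. It suffices that the residue of $\omega$ generate this field too. In class 4 that residue is $(\zeta+1)^2$, which does. In class 12, $\zeta$ is a primitive ninth root of unity in $\F_{64}$, and $1/\omega$ has residue $\zeta^2+\zeta^3$. This element is not in $\F_4$, because $\zeta^3$ is and $\zeta^2$ is not. It is not in $\F_8$, because its eighth power is $\zeta^{-5}(\zeta^2+\zeta^3)$.
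\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F_\St(0,0,t)$ is D-finite. Since $\rho$ is algebraic, the series $\sum e_n\rho^{-n}t^n$ solves a nonzero linear differential equation with coefficients in $\Qb[t]$. By Theorems~\ref{thm:proba} and~\ref{thm:arith}, $\beta$ is algebraic. This contradicts Proposition~\ref{prop:irr}.
\end{proof}

\subsection{Example}\label{sec:example}
We derive the entries for class 13. Here
\[
\chi=x+y+xy+\frac1y+\frac yx+\frac1{xy}.
\]
With $q=x^2+x+1$, the equations \eqref{eq:balance} are
\[
A=x(1+y)=\frac{1+y^2}{xy},\qquad B=\frac{yq}x=\frac{x+1}{xy}.
\]
The second gives $y^2=(x+1)/q$. The first then becomes linear in $y$:
\[
x^2y=1+(1-x^2)y^2=\frac{2+2x-x^3}{q}.
\]
Squaring yields $x^4(x+1)q=(2+2x-x^3)^2$, which is the equation $\mu(x)=0$. Finally,
\[
D=\frac{1+(x^2-1)y^2}{xy}=\frac{x(x+2)}{qy},\qquad
AB=\frac{(1+y^2)(x+1)}{x^2y^2}=\frac{x^2+2x+2}{x^2},
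\]
and $4c^2=D^2/(AB)$ takes the value shown in Table~\ref{tab:two}.

\section{Conclusion}

\subsection{Extensions}
The exponent $\alpha$ of~\cite{BRS14} equals $-1-\beta$, so Proposition~\ref{prop:irr} shows that it is transcendental. This is listed as an open problem in~\cite{BRS14}, where it is noted that it would make G-functions unnecessary. The passage from irrationality to transcendence is the classical geometric form of Hilbert's seventh problem, and we claim no priority for it.

The proofs of Theorems~\ref{thm:arith} and~\ref{thm:proba} never use the integrality of $e_n$. They apply equally to admissible step sets with positive algebraic weights. For these too, the excursion series is not D-finite as soon as $\theta/\pi$ is irrational.

\subsection{Open problems}

\subsubsection*{Removing the case analysis}
The group enters our proof only through the list of models. Can the irrationality of $\theta/\pi$ be deduced directly from its being infinite?

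\subsubsection*{Removing transcendence theory}
The Gelfond--Schneider theorem could be dropped if one had an equally short way to exhibit infinitely many exponents, distinct modulo $\Z$, at the singularity $t=1/\rho$.

\clearpage
\section{Appendix}

Steps are named by compass directions, so that $\mathrm{NE}=(1,1)$, and $q=x^2+x+1$ throughout. The tags are those of \cite[Table~1]{BRS14}. Five classes contain three models and nine contain four, for a total of 51.

In classes 1--4 the step set is symmetric in $x$ and $y$, so $y=x$ by uniqueness of the critical point. In classes 5--10 the last column of Table~\ref{tab:one} is the first equation solved for $y$. In classes 11--13 it is obtained by first replacing $y^2$ by its value from the second equation. Substitution into the second equation then gives $\mu(x)=0$, after removal of a factor $x+1$ in class 11 and of powers of $x$.

\begin{table}[h]
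\caption{The 14 classes and their critical point equations.}\label{tab:one}
\footnotesize\renewcommand{\arraystretch}{1.55}
\begin{tabular}{c|l|l|c|c|c}
Class & Representative & Tags & $x^2=$ & $y^2=$ & $y=$\\\hline
1 & N, NE, E, S, W & 23, 24, 38 & $\frac1{y+1}$ & $\frac1{x+1}$ & $x$\\
2 & all but SW & 54, 55, 56 & $\frac{y^2+y}{y^2+y+1}$ & $\frac{x^2+x}q$ & $x$\\
3 & N, NE, E, SW & 5, 12, 16 & $\frac1{y^2+y}$ & $\frac1{x^2+x}$ & $x$\\
4 & all but S, W & 46, 52, 53 & $\frac{y^2+1}{y^2+y+1}$ & $\frac{x^2+1}q$ & $x$\\\hline
5 & N, NE, E, SW, W & 25, 26, 35, 39 & $1/y$ & $\frac1{x^2+x}$ & $1/x^2$\\
6 & N, SE, SW, NW & 7, 11, 17, 19 & $y^2+1$ & $\frac{x^2+1}{x+1}$ & $\sqrt{x^2-1}$\\
7 & N, NE, S, SW, NW & 27, 29, 32, 34 & $1+1/y^2$ & $\frac{x+1}q$ & $1/\sqrt{x^2-1}$\\
8 & N, NE, S, W & 3, 6, 8, 9 & $1/y$ & $\frac1{x+1}$ & $1/x^2$\\
9 & N, E, SE, SW & 4, 10, 14, 18 & $\frac1{y+1}$ & $\frac{x^2+1}x$ & $\frac{1-x^2}{x^2}$\\
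10 & N, NE, E, S, NW & 21, 28, 33, 37 & $\frac y{y+1}$ & $x/q$ & $\frac{x^2}{1-x^2}$\\
11 & N, NE, E, SW, NW & 20, 31, 36, 41 & $\frac{y^2+1}{y^2+y}$ & $1/q$ & $\frac{x^2}{x+2}$\\
12 & all but NE, E & 43, 45, 48, 49 & $y^2+y+1$ & $\frac q{x+1}$ & $\frac{x^3-2x-2}{x+1}$\\
13 & all but SE, W & 44, 47, 50, 51 & $\frac{y^2+1}{y^2+y}$ & $\frac{x+1}q$ & $\frac{2+2x-x^3}{x^2q}$\\\hline
14 & N, NE, SE, SW, W & 30, 40, 42 & $\frac{y+1}{y^2+1}$ & $\frac{x^2+1}{x^2+x}$ & $1$
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The polynomial $\mu$ and the number $\omega$.}\label{tab:two}
\footnotesize\renewcommand{\arraystretch}{1.55}
\begin{tabular}{c|l|c|c|c}
Class & $\mu(x)$ & $D$ & $A=B$ & $\omega=2c=D/A$\\\hline
1 & $x^3+x^2-1$ & $x^2$ & $x^2+x$ & $\frac x{x+1}$\\
2 & $x^3+x^2-1$ & $x^2-2$ & $1+1/x$ & $\frac{1-2x-x^2}{x+1}$\\
3 & $x^4+x^3-1$ & $2x^2+x$ & $x^2+x$ & $\frac{2x+1}{x+1}$\\
4 & $x^4+x^3-1$ & $(x-1/x)^2$ & $1+1/x^2$ & $\frac{(x^2-1)^2}{x^2+1}$\\
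14 & $x-1$ & $1$ & $2$ & $1/2$\\\hline\hline
Class & $\mu(x)$ & $D$ & $AB$ & $\omega=4c^2=D^2/(AB)$\\\hline
5 & $x^3-x-1$ & $x+1/x$ & $x^2+1$ & $\frac{x^2+1}{x^2}$\\
6 & $x^3-x-2$ & $-2y/x$ & $x+1$ & $\frac{4(x-1)}{x^2}$\\
7 & $x^3-2x-2$ & $2/(xy)$ & $x+1$ & $\frac{4(x-1)}{x^2}$\\
8 & $x^4-x-1$ & $1/x$ & $\frac{x+1}{x^3}$ & $\frac x{x+1}$\\
9 & $x^5-x^4+x^3+2x^2-1$ & $x$ & $1/x$ & $x^3$\\
10 & $x^5+x^3+2x^2-1$ & $-x$ & $1/x$ & $x^3$\\
11 & $x^5+x^3-x^2-4$ & $(2x+1)y$ & $\frac{q+1}{x^2}$ & $\frac{x^2(2x+1)^2}{q(q+1)}$\\
12 & $x^6-4x^4-5x^3+2x^2+6x+3$ & $-\frac{2y+1}x$ & $x+1$ & $\frac{4x^2-3}{x^2(x+1)}$\\
13 & $x^7+x^6+2x^5+5x^4+4x^3-4x^2-8x-4$ & $\frac{x(x+2)}{qy}$ & $\frac{x^2+2x+2}{x^2}$ & $\frac{x^4(x+2)^2}{(x+1)\,q\,(x^2+2x+2)}$
\end{tabular}
\end{table}

\end{document}
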